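\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DR}{\textup{\textsf{DR}}}
\newcommand{\PDiag}{\textup{\textsf{PDiag}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
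\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Partial local homeomorphisms and separated graphs]{Partial local homeomorphisms, separated graphs and the classification of generalized finite shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara and Claramunt showed that surjective local homeomorphisms of totally disconnected compact metrizable spaces correspond to certain separated Bratteli diagrams. We prove such a correspondence without assuming that the space is compact, that the map is surjective, or that it is everywhere defined, and we make it an equivalence of categories. In the same generality, every system is an inverse limit of generalized finite shifts, and its Steinberg algebra and $C^*$-algebra are the corresponding colimits. We then classify the generalized finite shifts. They are the systems on compact spaces with clopen domain that satisfy tree versions of expansivity and shadowing. Each one is described by a polynomial map with non-negative integer coefficients, and two of them are conjugate exactly when their polynomial maps are strong shift equivalent. For linear maps this is Williams' theorem. For graphs with one upper vertex we solve the conjugacy problem explicitly.
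\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section-introduction}

A recurring aim in zero-dimensional dynamics is to replace a system by a combinatorial object in such a way that conjugacy becomes an explicit operation on these objects. For shifts of finite type the objects are non-negative integer matrices, and the operation is the strong shift equivalence of Williams \cite{Wi}. For essentially minimal homeomorphisms they are ordered Bratteli diagrams, and the operation is telescoping, by a theorem of Herman, Putnam and Skau \cite{HPS}. The second correspondence was made into an equivalence of categories by Amini, Elliott and Golestani \cite{AEG}. Giordano, Gon\c{c}alves and Starling \cite{GGS} adapted it to a class of partial homeomorphisms with dense orbits.

Ara and Claramunt \cite{AC} found a model that requires neither minimality nor injectivity. Their main theorem \cite[Theorem 1.1]{AC} is a bijection between conjugacy classes of surjective local homeomorphisms of totally disconnected compact metrizable spaces and telescoping classes of certain separated Bratteli diagrams, the \emph{$l$-diagrams}. Each even layer of an $l$-diagram is a finite separated graph and defines a system of its own, called a \emph{generalized finite shift}. The original system is the inverse limit of these, and its algebras are the colimits of theirs \cite[Theorems 1.3 and 1.4]{AC}. Claramunt \cite{Cl} has since read periodicity and essential minimality of a homeomorphism from its diagram.

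The hypotheses in \cite{AC} exclude many standard systems, such as the shift on the boundary path space of a general countable graph, or a Vershik map defined only on the non-maximal paths. The introduction of \cite{AC} proposes two directions for further work: to treat partial local homeomorphisms, and to obtain an equivalence of categories. Our first result does both.

Let $\DR$ be the category of Deaconu--Renault systems $(X,\sigma)$ in which $X$ is second countable, locally compact, Hausdorff and totally disconnected, and $\sigma$ is a local homeomorphism from an arbitrary open subset of $X$ into $X$. The morphisms are all the continuous equivariant maps. Neither $\sigma$ nor the morphisms need be proper, and the fibres of $\sigma$ may be infinite. On the combinatorial side we use \emph{partial $l$-diagrams} (Definition \ref{def-diagram}), whose layers are still finite.

\begin{theorem}[Theorems \ref{thm-correspondence} and \ref{thm-category}]\label{intro-1}
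The category of partial $l$-diagrams is equivalent to $\DR$. Two diagrams define conjugate systems if and only if they are related by isomorphisms and telescopings, and one intermediate diagram always suffices. The restriction to $l$-diagrams is the correspondence of Ara and Claramunt.
\end{theorem}

The approximation theorems hold in the same generality. We keep the name generalized finite shift for the system $(X_E,\sigma_E)$ attached to a finite layer $E$ of a partial $l$-diagram. Its space and its domain are compact. The connecting maps now have clopen domains.

\begin{theorem}[Theorems \ref{thm-limit} and \ref{thm-algebras}]\label{intro-2}
Every $(X,\sigma)\in\DR$ is the inverse limit of the generalized finite shifts $(X_j,\sigma_j)$ given by the even layers of any of its diagrams. For every field with involution $K$,
$$A_K(\cG(X,\sigma))\cong\varinjlim A_K(\cG(X_j,\sigma_j)),\qquad C^*(\cG(X,\sigma))\cong\varinjlim C^*(\cG(X_j,\sigma_j)).$$
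\end{theorem}

Telescoping involves infinitely many choices, even when the system comes from one finite graph. So Theorem \ref{intro-1} leaves open whether the correspondence has a finite form on the building blocks. We show that it does. A finite layer can be recorded as a polynomial self-map $P$ with coefficients in $\N=\{0,1,2,\dots\}$ and no zero coordinate, and we write $X_P$ for its system. Linear maps give the two-sided shifts of finite type and monomial maps give the one-sided ones. \emph{Strong shift equivalence} is generated by the moves
$$L\circ S\ \longleftrightarrow\ S\circ L,\qquad L\text{ linear},\quad S\text{ polynomial},$$
with coefficients in $\N$. There is a non-degeneracy condition on $L$, which is automatic for everywhere defined systems (Definition \ref{def-sse}).

\begin{theorem}[Theorems \ref{thm-williams} and \ref{thm-range}]\label{intro-3}
The assignment $P\mapsto X_P$ induces a bijection from the strong shift equivalence classes of such polynomial maps onto the conjugacy classes of systems in $\DR$ that have compact space and compact domain, are tree-expansive and have tree shadowing.
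\end{theorem}

It follows that the topological conjugacy class of $X_P$ determines a reduction of the algebraic dynamical system $P$, up to a linear change of coordinates (Theorem \ref{thm-core}). This leads to explicit classifications.

\begin{theorem}[Theorem \ref{thm-one}]\label{intro-4}
Let $P,Q\in\N[x]$ be non-constant. Then $X_P$ and $X_Q$ are conjugate if and only if $Q(x)=\frac dc\,P(\frac cd\,x)$ for coprime positive integers $c,d$ such that every prime factor of $c$ divides all coefficients of $P$ and every prime factor of $d$ divides all coefficients of $Q$.
\end{theorem}

We do not give an algorithm for strong shift equivalence in general. That problem contains the conjugacy problem for all two-sided shifts of finite type.

Several ideas come from earlier work. The blue and red edges, and the interleaving of two sequences of partitions, are taken from \cite{AC}. The universal configuration spaces go back to Ara and Exel \cite{AE} and Ara and Lolk \cite{AL}. Our connecting maps are factor maps in the sense of Katsura, who studied projective limits of topological graphs and their $C^*$-algebras \cite{Ka}. The inverse limits in \cite{GRT} are spaces of backward orbits and serve a different purpose. Finite diagrams as polynomials, and the trees they decorate, are standard in category theory \cite{Ko}. Theorem \ref{intro-3} extends the theorems of Williams \cite{Wi} and Walters \cite{Wal}, and its proof follows the Markov partition method of \cite{Wi,Wag}; see also \cite{GM} on shadowing. Aubrun and B\'eal \cite{AB} proved a decomposition theorem for shifts of finite type on a fixed rooted tree. Their setting is one-sided, whereas our trees have variable shape and may extend in both directions.

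Section \ref{section-preliminaries} fixes the terminology. Section \ref{section-correspondence} proves Theorem \ref{intro-1}, and Section \ref{section-approximation} constructs the generalized finite shifts and proves Theorem \ref{intro-2}. The classification occupies Section \ref{section-classification}. The proofs do not rely on the correspondence of \cite{AC}.

\section{Preliminaries}\label{section-preliminaries}

\subsection{Separated graphs}

A \emph{separated graph} $(F,D)$ is a directed graph $F=(F^0,F^1,r,s)$ with a partition $D_v$ of $r^{-1}(v)$ into non-empty sets for each vertex $v$ \cite{AE}. An edge $e$ is \emph{emitted} by $s(e)$ and \emph{received} by $r(e)$. We often describe graphs by partially defined maps. An equation between values of such maps includes the assertion that these values are defined.

\subsection{Dynamical systems}

Let $\rho$ and $\sigma$ be partial self-maps of sets $Y$ and $X$. A map $h\colon Y\to X$ is \emph{equivariant} if $h(\dom\rho)\subseteq\dom\sigma$ and $h\rho=\sigma h$ on $\dom\rho$. It is \emph{cartesian} if, in addition, $h^{-1}(\dom\sigma)=\dom\rho$ and $h$ maps $\rho^{-1}(y)$ bijectively onto $\sigma^{-1}(h(y))$ for every $y\in Y$.

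A \emph{system} is an object of $\DR$, and a \emph{conjugacy} is an isomorphism in $\DR$. We call a system \emph{compact} if both $X$ and $\dom\sigma$ are compact.

A \emph{packing} of $X$ is a finite family $\cP$ of disjoint non-empty compact open sets. Its union is denoted by $|\cP|$, and $\cP$ is a \emph{partition} if $|\cP|=X$. We write $\cP\precsim\cQ$ if every member of $\cP$ is a union of members of $\cQ$. In that case a member of $\cQ$ that meets a member of $\cP$ is contained in it. The common refinement of two partitions is $\cP\vee\cQ$. The space $X$ has countably many compact open subsets, and any finitely many of them are unions of members of a single packing.

\subsection{Groupoids and associated algebras}

The Deaconu--Renault groupoid of a partial self-map $\sigma$ of $X$ is
$$\cG(X,\sigma)=\{(x,m-n,y)\mid m,n\in\N,\ \sigma^m(x)=\sigma^n(y)\},$$
with product $(x,k,y)(y,l,z)=(x,k+l,z)$. The element $(x,k,y)$ has source $y$. For a system, the sets $\{(x,m-n,y)\mid x\in A,\ y\in B,\ \sigma^m(x)=\sigma^n(y)\}$, with $A\subseteq\dom\sigma^m$ and $B\subseteq\dom\sigma^n$ compact open, are compact and form a basis for an ample Hausdorff topology. The Steinberg algebra $A_K(\cG)$ is the convolution $*$-algebra of compactly supported locally constant functions $\cG\to K$. For a second countable ample Hausdorff groupoid, every $*$-homomorphism from $A_\C(\cG)$ to a $C^*$-algebra extends uniquely to the full $C^*$-algebra $C^*(\cG)$; see \cite[Theorem 7.1]{CZ} and \cite[Section 2.2]{AC}.

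A \emph{tree} is a non-empty set $T$ with a partial self-map $\tau$ that has no periodic points, such that the graph with edges $\{t,\tau(t)\}$ is connected. This graph has no cycles. For $y\in X$, let $T_y$ be the set of elements of $\cG(X,\sigma)$ with source $y$, and put $\tau(z,k,y)=(\sigma(z),k-1,y)$ for $z\in\dom\sigma$. Its base point is $(y,0,y)$.

\begin{lemma}\label{lemma-trees}
\begin{enumerate}[(i),leftmargin=0.8cm]
\item $T_y$ is a tree, and the map $T_y\to X$, $(z,k,y)\mapsto z$, is cartesian.
\item A cartesian map between trees is bijective. In particular, a cartesian map $h\colon Y\to X$ induces bijections $T_y\to T_{h(y)}$, $(z,k,y)\mapsto(h(z),k,h(y))$.
\item Two cartesian maps from pointed trees to $X$ that agree at the base points differ by an isomorphism of pointed trees.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma^m(z)=\sigma^n(y)$, then $\tau^m(z,m-n,y)=\tau^n(y,0,y)$, so $T_y$ is connected. The map $\tau$ lowers the middle coordinate, and the preimages of $(z,k,y)$ are the $(z',k+1,y)$ with $\sigma(z')=z$. This gives (i). A cartesian map between trees is a covering of graphs, hence an isomorphism, which gives (ii). For (iii), lift the first map through the second one edge at a time, starting at the base point. Each step has exactly one solution and there are no cycles. The lift is cartesian, so (ii) applies.
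\end{proof}

\section{The correspondence between systems and partial \texorpdfstring{$l$}{l}-diagrams}\label{section-correspondence}

We consider separated graphs $(F,D)$ with $F^0=\bigsqcup_{n\ge0}F^{0,n}$ and $F^1=\bigsqcup_{n\ge0}F^{1,n}$, where all these sets are finite and possibly empty. The edges of $F^{1,n}$ go from $F^{0,n+1}$ to $F^{0,n}$, and each edge is blue or red. The vertices of $F^{0,n}$ have \emph{level} $n$. Put $V_j=F^{0,2j}$ and $W_j=F^{0,2j+1}$, and let $R_j$ be the set of red edges from $W_j$ to $V_j$.

\begin{definition}\label{def-diagram}
Such a graph is a \emph{partial $l$-diagram} if it satisfies conditions (a)--(e) below.
\begin{enumerate}[(a),leftmargin=0.8cm]
\item Every vertex receives at least one blue edge and emits at most one. A vertex of even level emits at most one red edge. A vertex that emits a red edge also emits a blue one.
\item The blue edges received by a vertex form one set of its separation. The red edges received by $v\in V_j$, if there are any, form one more set. The red edges received by $w\in W_j$ are separated into non-empty sets $R(f)$, indexed by the edges $f\in R_j$ with $s(f)=w$. The indexing is part of the structure.
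\end{enumerate}
Let $b(u)$ be the range of the blue edge emitted by $u$. Put $q(u)=f$ if $u\in V_{j+1}$ emits an edge of $R(f)$, and let $p=q\circ r$, a partial map from $R_{j+1}$ to $R_j$.
\begin{enumerate}[(a),start=3,leftmargin=0.8cm]
\item For $u\in V_{j+1}$ and $v\in r(R_j)$, we have $b^2(u)=v$ if and only if $r(q(u))=v$.
\item If $u\in V_{j+1}$ lies in the domain of $q$, then $u\in r(R_{j+1})$.
\item For $f\in R_j$, the map $s$ is a bijection from $p^{-1}(f)$ onto $\{w\in W_{j+1}\mid b^2(w)=s(f)\}$.
\end{enumerate}
\end{definition}

We usually say \emph{diagram} and write $F$. A diagram is determined by the sets $V_j,W_j,R_j$ and the maps $b,r,s,q$, and isomorphisms are required to preserve these.

The $l$-diagrams of \cite[Definition 3.2]{AC} are precisely the diagrams with $F^{0,0}\neq\emptyset$ in which every vertex of positive level emits edges of both colours (see also \cite[Proposition 3.3]{AC}). For these, (c) is the compatibility condition at even layers, (e) combines the two romb conditions, and (d) is automatic.

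\begin{definition}\label{def-telescoping}
Let $m_0<m_1<\cdots$ be non-negative integers with $m_n\equiv n\pmod 2$, and write $m_{2j}=2a_j$ and $m_{2j+1}=2c_j+1$. The \emph{telescoping} $F'$ of $F$ along $(m_n)$ has $(F')^{0,n}=F^{0,m_n}$, and $b'=b^{m_{n+1}-m_n}$ on level $n+1$. Its set $R'_j$ is the domain of $p^{c_j-a_j}$ in $R_{c_j}$, with $s'=s$ and $r'=r\circ p^{c_j-a_j}$. Finally, $q'(u)=p^{a_{j+1}-c_j-1}(q(u))$ whenever this edge is defined and lies in $R'_j$.
\end{definition}

The edges of $F'$ are thus blue paths and red paths of $F$, and for $l$-diagrams this is the telescoping of \cite{AC}. We shall see that $F'$ is again a diagram. Let $\sim$ be the equivalence relation generated by isomorphism and telescoping.

\subsection{From systems to diagrams}

Fix a system $(X,\sigma)$.

\begin{definition}\label{def-refined}
A \emph{$\sigma$-refined sequence} consists of packings $\cP_n$ and $\cR_j$ of $X$, for $n,j\ge0$, with the following properties.
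\begin{enumerate}[(S1),leftmargin=1cm]
\item $\cP_n\precsim\cP_{n+1}$, and every compact open set is a union of members of some $\cP_n$.
\item The sets $U_j=|\cR_j|$ increase and have union $\dom\sigma$. Each $U_j$ is a union of members of $\cP_{2j}$, each member of $\cR_j$ lies in a member of $\cP_{2j}$, and $\sigma(U_j)\subseteq|\cP_{2j}|$.
\item $\sigma$ maps each member of $\cR_j$ bijectively onto a member of $\cP_{2j+1}$, and $\cR_j\precsim\cP_{2j+2}$.
\end{enumerate}
\end{definition}

For packings $\cR$ and $\cQ$ with $|\cR|\subseteq\dom\sigma$, let $\cR[\cQ]$ be the packing formed by the non-empty sets $A\cap\sigma^{-1}(Z)$ with $A\in\cR$ and $Z\in\cQ$.

\begin{lemma}\label{lemma-existence}
Every system has a $\sigma$-refined sequence.
\end{lemma}
\begin{proof}
List the compact open sets as $O_0,O_1,\dots$, and write $\dom\sigma$ as an increasing union of compact open sets $U_j$. At step $j$, write $U_j$ as a finite union of compact open sets on which $\sigma$ is injective. Choose $\cP_{2j}$ so that these sets, $\sigma(U_j)$, $O_j$, and the members of the packings already chosen are unions of its members. Let $\cS$ consist of the members of $\cP_{2j}$ inside $U_j$. Choose $\cP_{2j+1}$ so that the members of $\cP_{2j}$ and the sets $\sigma(Z)$, $Z\in\cS$, are unions of its members. Put $\cR_j=\cS[\cP_{2j+1}]$.
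\end{proof}

\begin{construction}\label{con-diagram}
Given a $\sigma$-refined sequence, put $F^{0,n}=\cP_n$ and $R_j=\cR_j$. For $A\in\cR_j$, let $s(A)=\sigma(A)$ and let $r(A)$ be the member of $\cP_{2j}$ containing $A$. For $Z\in\cP_{n+1}$, let $b(Z)$ be the member of $\cP_n$ containing $Z$, if there is one. For $Z\in\cP_{2j+2}$, let $q(Z)$ be the member of $\cR_j$ containing $Z$, if there is one.
\end{construction}

\begin{lemma}\label{lemma-diagram}
This is a partial $l$-diagram. For $(m_n)$ as in Definition \ref{def-telescoping}, the packings $\cP_{m_n}$ and $\cR_{a_j}[\cP_{m_{2j+1}}]$ form a $\sigma$-refined sequence, whose diagram is the telescoping of $F$ along $(m_n)$.
\end{lemma}
\begin{proof}
Conditions (a) and (b) follow from (S1), (S3) and the inclusions $U_j\cup\sigma(U_j)\subseteq|\cP_{2j}|$. A member of $\cP_{2j}$ lies in $r(R_j)$ exactly when it is contained in $U_j$, and it is then the union of the members of $\cR_j$ inside it. This gives (c), and (d) follows from $U_j\subseteq U_{j+1}$. If $A'\in\cR_{j+1}$ meets $A\in\cR_j$, then $r(A')\subseteq A$. Hence $A$ is the disjoint union of the sets $A'$ with $p(A')=A$. As $\sigma$ is injective on $A$, the set $s(A)$ is the disjoint union of the corresponding sets $s(A')$. This is (e).

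For $c\ge a$ it follows that $A'\in\cR_c$ lies in the domain of $p^{c-a}$ exactly when $A'\subseteq U_a$, and then $A'=p^{c-a}(A')\cap\sigma^{-1}(s(A'))$. Therefore
$$\cR_a[\cP_{2c+1}]=\{A'\in\cR_c\mid A'\subseteq U_a\}=\cR_c\cap\dom p^{c-a}.$$
Conditions (S1)--(S3) for the new sequence are now immediate. Its maps $b,r,s,q$ are those of Definition \ref{def-telescoping}, because $b$, $p$, $q$ and $r$ all assign to a set the set that contains it.
\end{proof}

\begin{proposition}\label{prop-independence}
Let $F$ and $F'$ be the diagrams of two $\sigma$-refined sequences. There is a diagram $G$ such that $F$ and $G$ have a common telescoping, and so do $F'$ and $G$. If $F$ and $F'$ are $l$-diagrams, then so is $G$.
\end{proposition}
\begin{proof}
Denote the sequences by $(\cP^i_n,\cR^i_j)$ for $i=0,1$. Put $i(n)=0$ if $3$ divides $n$, and $i(n)=1$ otherwise. We choose increasing integers $m_n\equiv n\pmod 2$ and set
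$$\cS_n=\cP^{i(n)}_{m_n},\qquad \cT_j=\cR^{i(2j)}_{m_{2j}/2}[\cS_{2j+1}].$$
Start with $m_0=0$. Take $m_{2j+1}$ so large that $\cP^{i(2j)}_{m_{2j}+1}\precsim\cS_{2j+1}$. Take $m_{2j+2}$ so large that
$$\cS_{2j+1}\precsim\cS_{2j+2},\qquad \cT_j\precsim\cS_{2j+2},\qquad |\cT_j|\subseteq\big|\cR^{i(2j+2)}_{m_{2j+2}/2}\big|.$$
This is possible by (S1), (S2) and compactness. Then $(\cS_n,\cT_j)$ is a $\sigma$-refined sequence. Let $G$ be its diagram.

We have $\cT_j[\cS_n]=\cR^{i(2j)}_{m_{2j}/2}[\cS_n]$ for $n>2j$. By Lemma \ref{lemma-diagram}, the telescoping of $G$ along $(3n)$ is therefore the telescoping of $F$ along $(m_{3n})$. Likewise the telescoping of $G$ along $(3n+2)$ is that of $F'$ along $(m_{3n+2})$. If $F$ and $F'$ are $l$-diagrams, then all the packings involved are partitions and $\sigma$ is onto, so $G$ is an $l$-diagram.
\end{proof}

\subsection{From diagrams to systems}

\begin{construction}\label{con-system}
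Let $F$ be a diagram. Let $X_F$ be the set of sequences $(x_n)_{n\ge n_0}$ with $x_n\in F^{0,n}$, $b(x_{n+1})=x_n$ and $x_{n_0}\notin\dom b$. These are the maximal infinite blue paths. Let $Z(v)$ be the set of paths through a vertex $v$. It is an inverse limit of non-empty finite sets, and $X_F$ is the countable disjoint union of the sets $Z(v)$ with $v\notin\dom b$. So $X_F$ is second countable, locally compact and Hausdorff, and the $Z(v)$ form a basis of compact open sets.

For $f\in R_j$ put $Z(f)=\bigsqcup_{q(u)=f}Z(u)$. This set is non-empty by (b), and distinct edges of $R_j$ give disjoint sets. By (c) and (d),
\begin{equation}\label{eq-decomposition}
Z(v)=\bigsqcup_{r(f)=v}Z(f)\quad(v\in r(R_j)),\qquad Z(f)=\bigsqcup_{p(g)=f}Z(g).
\end{equation}
Let $\dom\sigma_F$ be the union of all the $Z(f)$. A point $x$ of this set lies in $Z(f_j)$ for a unique $f_j\in R_j$ when $j$ is large, and $p(f_{j+1})=f_j$. By (e), $b^2(s(f_{j+1}))=s(f_j)$. Let $\sigma_F(x)$ be the path through the vertices $s(f_j)$.
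\end{construction}

\begin{lemma}\label{lemma-system}
$(X_F,\sigma_F)$ is a system. The packings $\{Z(v)\mid v\in F^{0,n}\}$ and $\{Z(f)\mid f\in R_j\}$ form a $\sigma_F$-refined sequence whose diagram is $F$.
\end{lemma}
\begin{proof}
Fix $f\in R_j$, and consider the chains $f=f_j,f_{j+1},\dots$ with $p(f_{i+1})=f_i$. For such a chain the sets $Z(f_i)\subseteq Z(r(f_i))$ are nested, non-empty and compact, so they meet in exactly one point. Thus the chains correspond to the points of $Z(f)$. By (e), they also correspond through $s$ to the points of $Z(s(f))$. Hence $\sigma_F$ maps $Z(f)$ bijectively onto $Z(s(f))$. The sets $Z(f)$ form a basis of $\dom\sigma_F$, and the sets $Z(s(f_i))$ form a neighbourhood basis at the image of the point given by the chain. So $\sigma_F$ is a local homeomorphism.

Conditions (S1) and (S3) are now clear, and (S2) follows from \eqref{eq-decomposition} and the last sentence of (a). Construction \ref{con-diagram} returns the maps $b,r,s,q$ of $F$.
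\end{proof}

By Lemmas \ref{lemma-diagram} and \ref{lemma-system}, every telescoping of a diagram is a diagram.

\subsection{Equivalence between both constructions}

\begin{theorem}\label{thm-correspondence}
The assignment $F\mapsto(X_F,\sigma_F)$ induces a bijection from the $\sim$-classes of partial $l$-diagrams onto the conjugacy classes of systems. If $F$ and $F'$ give conjugate systems, then there is a diagram $G$ which, up to isomorphism, has a common telescoping with $F$ and a common telescoping with $F'$.
\end{theorem}
\begin{proof}
Let $F$ be the diagram of a $\sigma$-refined sequence of $(X,\sigma)$. Send $x\in X$ to the sequence of members of the $\cP_n$ that contain it. By (S1) and compactness this is a homeomorphism $X\to X_F$. It carries $A\in\cR_j$ onto $Z(A)$, and $\sigma(A)=s(A)$, so it is a conjugacy. With Lemma \ref{lemma-existence}, this shows that every system comes from a diagram.

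By Lemmas \ref{lemma-diagram} and \ref{lemma-system}, a telescoping of any diagram $F$ is the diagram of a refined sequence of $(X_F,\sigma_F)$. It therefore gives a conjugate system. Conversely, if $F$ and $F'$ give conjugate systems, then Lemma \ref{lemma-system} realizes them by two refined sequences of one system, and Proposition \ref{prop-independence} applies.
\end{proof}

\begin{remark}\label{rem-special}
An $l$-diagram gives a surjective, everywhere defined map on a non-empty compact space. Conversely, for such a system $|\cP_{2j}|=U_j=X$ when $j$ is large, so each of its diagrams has a telescoping that is an $l$-diagram. By the last assertion of Proposition \ref{prop-independence}, Theorem \ref{thm-correspondence} contains \cite[Theorem 1.1]{AC}.

The map $\sigma_F$ is injective if and only if every vertex emits at most one red edge. Indeed, under this condition $\sigma_F(x)$ determines the chain $(f_j)$ of $x$, whereas two edges of $R_j$ with a common source give disjoint sets with the same image. This gives a model for all partial homeomorphisms.
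\end{remark}

\subsection{Morphisms}

For vertices write $u\le v$ if $b^k(u)=v$ for some $k\ge0$. For edges in $\bigcup_jR_j$ write $g\le f$ if $p^k(g)=f$ for some $k\ge0$. In that case $r(g)\le r(f)$ and $s(g)\le s(f)$.

\begin{definition}
A \emph{premorphism} $F\to F'$ is a partial map $\mu$ from $F^0$ to $(F')^0$ with the following properties.
\begin{enumerate}[(M1),leftmargin=1.1cm]
\item If $u\le v$ and $\mu(v)$ is defined, then $\mu(u)\le\mu(v)$.
\item Given a vertex $v$ and $n\ge0$, for all but finitely many $u\le v$ the vertex $\mu(u)$ is defined and has level at least $n$.
\item Given $f\in\bigcup_jR_j$ and $n\ge0$, for all but finitely many $g\le f$ there are $k\ge n$ and $g'\in R'_k$ with $\mu(r(g))\le r(g')$ and $\mu(s(g))\le s(g')$.
\end{enumerate}
Two premorphisms $\mu,\nu$ are \emph{equivalent} if $\mu(v)$ and $\nu(v)$ are comparable whenever both are defined.
\end{definition}

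\begin{theorem}\label{thm-category}
Partial $l$-diagrams and equivalence classes of premorphisms form a category $\PDiag$ under composition of partial maps. The assignment $F\mapsto(X_F,\sigma_F)$ extends to an equivalence of categories $\PDiag\to\DR$.
\end{theorem}
\begin{proof}
A partial map $\mu$ with (M1) and (M2) determines a unique map $h_\mu\colon X_F\to X_{F'}$ such that $h_\mu(Z(v))\subseteq Z(\mu(v))$ for $v\in\dom\mu$, and $h_\mu$ is continuous. Two vertices are comparable exactly when their cylinders meet. Hence $h_\mu=h_\nu$ if and only if $\mu(v)$ and $\nu(v)$ are comparable whenever both are defined.

Every continuous $h\colon X_F\to X_{F'}$ arises in this way. Let $\mu(v)$ be the vertex $u$ of greatest level, not exceeding the level of $v$, with $h(Z(v))\subseteq Z(u)$, if there is one. Then (M1) holds. Given $v$ and $n$, the compact set $h(Z(v))$ is covered by the cylinders of some level $m\ge n$. Every sufficiently deep cylinder in $Z(v)$ is mapped into one of these, which gives (M2).

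We claim that $h=h_\mu$ is equivariant if and only if (M3) holds. Write $\sigma,\sigma'$ for the two maps. Assume (M3) and let $x\in\dom\sigma$. Apply (M3) to the chain $(f_j)$ of $x$. We obtain edges $g'\in R'_k$, with $k$ arbitrarily large, such that
$$h(x)\in Z(r(g'))\subseteq\dom\sigma',\qquad h(\sigma(x))\in Z(s(g'))\subseteq\sigma'(Z(r(g'))).$$
The sets $Z(r(g'))$ shrink to $h(x)$, so $h(\sigma(x))=\sigma'(h(x))$ by continuity.

Conversely, assume that $h$ is equivariant, and fix $f$ and $n$. The compact set $h(Z(f))$ lies in $\bigcup_{g'\in R'_k}Z(g')$ for some $k\ge n$. For all but finitely many $g\le f$, the vertices $\mu(r(g))$ and $\mu(s(g))$ have level greater than $2k$. For such $g$ choose $x\in Z(g)$, and choose $g'\in R'_k$ with $h(x)\in Z(g')$. Then $h(x)\in Z(\mu(r(g)))\cap Z(r(g'))$ and $h(\sigma(x))\in Z(\mu(s(g)))\cap Z(s(g'))$. This gives (M3).

Finally, let $\mu$ and $\nu$ be composable premorphisms. Then $\nu\mu$ satisfies (M1). It satisfies (M2) because $\mu$ sends all but finitely many $u\le v$ to arbitrarily deep vertices below a fixed finite set of vertices, and (M2) for $\nu$ applies to each of these. Clearly $h_{\nu\mu}=h_\nu h_\mu$, so the claim gives (M3). Thus $\PDiag$ is a category and $\mu\mapsto h_\mu$ is a full and faithful functor. It is essentially surjective by Theorem \ref{thm-correspondence}.
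\end{proof}

\section{Approximating systems and their algebras}\label{section-approximation}

\subsection{Generalized finite shifts}

A \emph{shift graph} $E$ consists of finite sets $V,W,R$, a surjection $b\colon W\to V$, and maps $r\colon R\to V$ and $s\colon R\to W$. We regard it as a bipartite separated graph with upper vertices $V$, lower vertices $W$, red edges $R$, and one blue edge from each $w$ to $b(w)$. The generalized finite shift graphs of \cite{AC} are the non-empty shift graphs for which $r$ and $s$ are surjective.

\begin{definition}\label{def-structure}
An \emph{$E$-structure} on a set $Y$ with a partial self-map $\rho$ is a pair of labellings $\omega\colon Y\to W$ and $\varphi\colon\dom\rho\to R$ such that, for all $y\in Y$:
\begin{enumerate}[(E1),leftmargin=1cm]
\item $y\in\dom\rho$ if and only if $b\omega(y)\in r(R)$, and in that case $r\varphi(y)=b\omega(y)$;
\item $\varphi$ maps $\rho^{-1}(y)$ bijectively onto $s^{-1}(\omega(y))$.
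\end{enumerate}
\end{definition}

Structures pull back along cartesian maps, and an equivariant map that preserves the labels is cartesian. An \emph{$E$-tree} is a tree with an $E$-structure.

\begin{construction}
Let $X_E$ be the set of isomorphism classes $[T,t]$ of pointed $E$-trees. Put $\sigma_E[T,t]=[T,\tau(t)]$ for $t\in\dom\tau$, and give $[T,t]$ the labels of $t$. The basic open sets are obtained by prescribing the labelled ball of some radius about the base point. We call $(X_E,\sigma_E)$ a \emph{generalized finite shift}.
\end{construction}

\begin{proposition}\label{prop-universal}
$(X_E,\sigma_E)$ is a compact system with a continuous $E$-structure in which every label occurs. For every $E$-structure on $(Y,\rho)$ there is a unique equivariant label-preserving map $\psi\colon Y\to X_E$. It is continuous if $(Y,\rho)$ is a system and the labellings are continuous.
\end{proposition}
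\begin{proof}
The preimages of a vertex of an $E$-tree have distinct labels $\varphi$, so isomorphisms of pointed labelled balls are unique. Hence $X_E$ is the inverse limit of the finite sets of labelled balls. The labellings and $\sigma_E$ are continuous. The preimages of $[T,t]$ are the points $[T,u]$ with $\tau(u)=t$, so (E1) and (E2) hold. In particular $\sigma_E$ is a continuous bijection from the clopen set $\{\varphi=f\}$ onto the clopen set $\{\omega=s(f)\}$, and $X_E$ is a compact system.

Any label $w\in W$ can be extended to an $E$-tree, one vertex at a time. Attach a missing preimage with label $f$ and give it any label in $b^{-1}(r(f))$. When (E1) requires an image for a vertex with label $w'$, give that vertex a label $f\in r^{-1}(b(w'))$ and attach an image with label $s(f)$. So $\omega$ is onto, and then $\varphi$ is onto by (E2).

Given a structure on $Y$, pull it back to $T_y$ and let $\psi(y)$ be the class of this pointed $E$-tree. The map $\psi$ preserves labels, and it is equivariant by Lemma \ref{lemma-trees}(iii). Let $h$ be another such map, with $h(y)=[T,t]$. Apply Lemma \ref{lemma-trees}(iii) to the maps $T_y\to Y\to X_E$ and $T\to X_E$, $u\mapsto[T,u]$. It gives $h(y)=\psi(y)$.

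For a continuous structure on a system, $\rho$ is a homeomorphism from $\{\varphi=f\}$ onto $\{\omega=s(f)\}$. So, by induction on the radius, each labelled ball of $T_y$ is a locally constant function of $y$.
\end{proof}

For a generalized finite shift graph, the system defined in \cite{AC} has the same universal property among surjective local homeomorphisms of compact spaces \cite[Theorem 5.23]{AC}. It is therefore conjugate to $X_E$.

\subsection{Systems as inverse limits}

Let $F$ be a diagram and $(X,\sigma)$ its system. The data $V_j$, $W_j\cap\dom b$, $R_j$ form a shift graph $E_j$. Let $(X_j,\sigma_j)$ be its generalized finite shift. Put
$$C_j=\bigsqcup_{v\in V_j}Z(v),\qquad U_j=\bigsqcup_{f\in R_j}Z(f).$$
The compact system $(C_j,\sigma|_{U_j})$ has a continuous $E_j$-structure, with label $w$ on $Z(w)$ and label $f$ on $Z(f)$. Let $\psi_j\colon C_j\to X_j$ be the resulting map. In $X_{j+1}$ consider the clopen sets
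$$C'_j=\{y\mid b^3\omega(y)\text{ is defined}\},\qquad U'_j=\{y\mid qb\omega(y)\text{ is defined}\}.$$

\begin{lemma}\label{lemma-connecting}
$(C'_j,\sigma_{j+1}|_{U'_j})$ is a compact system with the $E_j$-structure $(b^2\omega,qb\omega)$. The resulting map $\psi_{j,j+1}\colon C'_j\to X_j$ satisfies $\psi_{j,j+1}\psi_{j+1}=\psi_j$ on $C_j$. Moreover $\psi_{j+1}^{-1}(C'_j)=C_j$ and $\psi_{j+1}^{-1}(U'_j)=U_j$.
\end{lemma}
\begin{proof}
Condition (c) of Definition \ref{def-diagram} gives $U'_j\subseteq C'_j$ and (E1). By (d), $U'_j\subseteq\dom\sigma_{j+1}$, and on $\dom\sigma_{j+1}$ the partial maps $qb\omega$ and $p\varphi$ coincide. The preimages in $U'_j$ of a point $y\in X_{j+1}$ thus correspond to the edges $g\in\dom p$ with $s(g)=\omega(y)$. By (e), $p$ maps these edges bijectively onto the set of $f\in R_j$ with $s(f)=b^2\omega(y)$. If there is such an $f$, then $y\in C'_j$ by (a). So $\sigma_{j+1}(U'_j)\subseteq C'_j$, and (E2) holds.

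The formulas for the preimages follow from the definitions. The identity between the maps follows from uniqueness in Proposition \ref{prop-universal}.
\end{proof}

Add an isolated point $\infty$ to each $X_j$, and let $\psi_{j,j+1}$ send all points outside $C'_j$ to $\infty$. Define $\varprojlim X_j$ as the inverse limit of these compact spaces with the point $(\infty,\infty,\dots)$ removed. For an $l$-diagram $C'_j=X_{j+1}$, and this is the usual inverse limit.

If $y=(y_j)$ lies in the limit and $y_j\in\dom\sigma_j$, then $y_{j+1}\in U'_j$ and $\psi_{j,j+1}(\sigma_{j+1}(y_{j+1}))=\sigma_j(y_j)$. For such $y$, let $\wt\sigma(y)$ be the point whose coordinates are $\sigma_i(y_i)$ for all large $i$.

\begin{theorem}\label{thm-limit}
The map $\psi(x)=(\psi_j(x))_j$, where $\psi_j(x)=\infty$ for $x\notin C_j$, is a conjugacy from $(X,\sigma)$ onto $(\varprojlim X_j,\wt\sigma)$.
\end{theorem}
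\begin{proof}
The map $\psi$ is continuous and equivariant, and $\psi^{-1}(\dom\wt\sigma)=\dom\sigma$. For $y$ in the limit, the vertices $\omega(y_j)$, with $j$ large, lie on a blue path $\pi(y)\in X$. The map $\pi$ is continuous and $\pi\psi=\mathrm{id}$.

Fix $j$, and put $\wt C=\{y\mid y_j\ne\infty\}$ and $\wt U=\{y\mid y_j\in\dom\sigma_j\}$. Since the connecting maps are cartesian, a preimage of $y_j$ under $\sigma_j$ lifts uniquely, step by step, to a preimage of $y$ in $\wt U$. So $y\mapsto y_j$ is a cartesian map from $(\wt C,\wt\sigma|_{\wt U})$ to $X_j$. Give $\wt C$ the induced $E_j$-structure.

Let $y\in\wt U$ and $i\ge j$. Then $\varphi(y_i)=qb\omega(y_{i+1})$, so $\pi(y)\in Z(\varphi(y_i))$. It follows that $\sigma(\pi(y))\in Z(s\varphi(y_i))=Z(\omega(\sigma_i(y_i)))$ for all $i\ge j$. Hence $\pi\colon\wt C\to C_j$ is equivariant and preserves labels. Uniqueness in Proposition \ref{prop-universal} gives $\psi_j(\pi(y))=y_j$ on $\wt C$. As $j$ is arbitrary, $\psi\pi=\mathrm{id}$.
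\end{proof}

\subsection{Algebras as colimits}

Let $(Y,\rho)$ be a compact system with a continuous $E$-structure. The map $\psi\colon Y\to X_E$ induces a homomorphism $\psi_*(x,k,y)=(\psi(x),k,\psi(y))$ of groupoids. By Lemma \ref{lemma-trees}(ii) it is bijective on each source fibre. In particular,
\begin{equation}\label{eq-witness}
(x,m-n,y)\in\cG(Y,\rho)\ \text{ and }\ \sigma_E^m(\psi(x))=\sigma_E^n(\psi(y))\quad\Longrightarrow\quad\rho^m(x)=\rho^n(y),
\end{equation}
because the vertices $(\rho^m(x),-n,y)$ and $(\rho^n(y),-n,y)$ of $T_y$ have the same image.

For words $\alpha,\beta$ in $R$ of lengths $m,n$, let $\cZ(\alpha,\beta)$ be the set of $(x,m-n,y)$ with $\rho^m(x)=\rho^n(y)$ such that the first $m$ labels $\varphi$ along the orbit of $x$ spell $\alpha$ and the first $n$ along the orbit of $y$ spell $\beta$. These sets are compact open bisections and they cover the groupoid. By \eqref{eq-witness}, the preimage under $\psi_*$ of the set $\cZ(\alpha,\beta)$ of $X_E$ is the set $\cZ(\alpha,\beta)$ of $Y$. Thus $\psi_*$ is continuous and proper. Convolution is a sum over a source fibre, so $a\mapsto a\circ\psi_*$ is a $*$-homomorphism
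$$A_K(\cG(X_E,\sigma_E))\longrightarrow A_K(\cG(Y,\rho)).$$

Now $\cG(C_j,\sigma|_{U_j})$ is an open subgroupoid of $\cG(X,\sigma)$, and $\cG(C'_j,\sigma_{j+1}|_{U'_j})$ is an open subgroupoid of $\cG(X_{j+1},\sigma_{j+1})$. Pulling back and extending by zero, we obtain $*$-homomorphisms
$$\psi_j^*\colon A_K(\cG(X_j,\sigma_j))\to A_K(\cG(X,\sigma)),\qquad \psi_{j,j+1}^*\colon A_K(\cG(X_j,\sigma_j))\to A_K(\cG(X_{j+1},\sigma_{j+1})).$$
By Lemma \ref{lemma-connecting} and \eqref{eq-witness}, the first subgroupoid is the preimage of the second under $(\psi_{j+1})_*$. Hence $\psi_{j+1}^*\psi_{j,j+1}^*=\psi_j^*$.

\begin{theorem}\label{thm-algebras}
The maps $\psi_j^*$ induce $*$-isomorphisms
$$\varinjlim A_K(\cG(X_j,\sigma_j))\cong A_K(\cG(X,\sigma)),\qquad \varinjlim C^*(\cG(X_j,\sigma_j))\cong C^*(\cG(X,\sigma)).$$
\end{theorem}
\begin{proof}
The subgroupoids $\cG(C_j,\sigma|_{U_j})$ exhaust $\cG(X,\sigma)$. So $A_K(\cG(X,\sigma))$ is spanned by the products $1_{\cZ(\alpha,\beta)}1_{Z(v)}$, where $\cZ(\alpha,\beta)$ belongs to one of these subgroupoids and $v$ is a vertex of even level. Each factor is the image of a characteristic function under some $\psi_j^*$. This proves surjectivity.

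Suppose that $\psi_j^*(a)=0$. Let $B\subseteq X_j$ be the compact set of sources of the elements in the support of $a$. Since $(\psi_j)_*$ is bijective on source fibres, $B$ is disjoint from $\psi_j(C_j)$. Write $\psi_{j,i}$ for the composite connecting map. By compactness and Theorem \ref{thm-limit}, $\psi_j(C_j)$ is the intersection of the decreasing compact sets $\psi_{j,i}(X_i)\cap X_j$, $i>j$. One of these sets is therefore disjoint from $B$, and the image of $a$ at that stage is zero. This proves injectivity.

By the universal property recalled in Section \ref{section-preliminaries}, $*$-homomorphisms from $C^*(\cG(X,\sigma))$ to a $C^*$-algebra now correspond to compatible families of $*$-homomorphisms from the $C^*(\cG(X_j,\sigma_j))$. This gives the second isomorphism.
\end{proof}

\section{Classifying generalized finite shifts}\label{section-classification}

\subsection{Polynomial maps and strong shift equivalence}

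To a shift graph $E$ we attach the polynomial map $P_E=(P_v)_{v\in V}$ in the variables $(x_v)_{v\in V}$ given by
\begin{equation}\label{eq-polynomial}
P_v=\sum_{b(w)=v}\ \prod_{s(f)=w}x_{r(f)}.
\end{equation}
Up to isomorphism and renaming of variables, shift graphs correspond bijectively to polynomial self-maps with coefficients in $\N$ and no zero coordinate. We call these maps \emph{shift polynomials}, and we write $X_P$ and speak of $P$-structures accordingly. The map $\sigma_E$ is everywhere defined exactly when every variable occurs in $P$. It is surjective exactly when $P$ has no constant terms.

\begin{example}
Let $A$ be a square matrix over $\N$ with no zero row or column. For $P(x)=Ax$ every tree is a line, and $X_P$ is a two-sided edge shift. For $P_v=\prod_ux_u^{A_{vu}}$ a pointed tree is determined by the labels along the forward orbit of its base point, and $X_P$ is a one-sided edge shift. The mixed example \cite[Example 5.21]{AC} has $P=x^2+x$.
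\end{example}

\begin{definition}\label{def-sse}
Let $P$ and $Q$ be shift polynomials, indexed by $V$ and $V'$. They are \emph{elementary equivalent} if
$$P=L\circ S,\qquad Q=S\circ L,$$
where $L$ is a $V\times V'$ matrix over $\N$, $S$ is a polynomial map with coefficients in $\N$, and the following holds.
\begin{itemize}[leftmargin=1cm]
\item[(N)] $L$ has no zero column. If $x_v$ does not occur in $P$, then every column of $L$ with a non-zero entry in row $v$ has sum $1$.
\end{itemize}
\emph{Strong shift equivalence}, written $\approx$, is the equivalence relation generated by elementary equivalence.
\end{definition}

Condition (N) is automatic when all variables occur in $P$ and in $Q$. Renaming the variables is an elementary equivalence.

\begin{proposition}\label{prop-elementary}
If $P$ and $Q$ are elementary equivalent, then $X_P$ and $X_Q$ are conjugate.
\end{proposition}
\begin{proof}
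Represent $L$ by a finite set $\Lambda$ in which each $\ell$ has a row $\ell^+\in V$ and a column $\ell^-\in V'$, so that $L_{vv'}$ counts the elements in row $v$ and column $v'$. Represent $S$ as in \eqref{eq-polynomial} by maps $b\colon W\to V'$, $r\colon R\to V$ and $s\colon R\to W$. The maps $\ell\mapsto\ell^+$, $\ell\mapsto\ell^-$ and $b$ are onto. Expanding the two compositions gives the following graphs.
\begin{itemize}[leftmargin=0.8cm]
\item The lower vertices of $P$ are the pairs $(\ell,w)$ with $\ell^-=b(w)$. The blue edge from $(\ell,w)$ goes to $\ell^+$. For each $f\in s^{-1}(w)$ there is a red edge $(\ell,f)$ from $(\ell,w)$ to $r(f)$.
\item The lower vertices of $Q$ are the pairs $(w,\kappa)$, where $\kappa\colon s^{-1}(w)\to\Lambda$ satisfies $\kappa(f)^+=r(f)$. The blue edge from $(w,\kappa)$ goes to $b(w)$. For each $f\in s^{-1}(w)$ there is a red edge $(w,\kappa,f)$ from $(w,\kappa)$ to $\kappa(f)^-$.
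\end{itemize}
The upper vertices of $P$ that receive a red edge are those of $r(R)$. If $\ell^+\in r(R)$, then $\ell^-$ receives a red edge of $Q$. If $\ell^+\notin r(R)$, then by (N) the element $\ell$ is alone in its column, and $\ell^-$ receives no red edge.

A \emph{mixed structure} on a system $(Y,\rho)$ consists of continuous maps $\lambda\colon Y\to\Lambda$, $\omega\colon Y\to W$ and $\varphi\colon\dom\rho\to R$ such that
\begin{itemize}[leftmargin=0.8cm]
\item $\lambda(y)^-=b\omega(y)$;
\item $y\in\dom\rho$ if and only if $\lambda(y)^+\in r(R)$, and in that case $r\varphi(y)=\lambda(y)^+$;
\item $\varphi$ maps $\rho^{-1}(y)$ bijectively onto $s^{-1}(\omega(y))$.
\end{itemize}
It gives a $P$-structure with labellings $(\lambda,\omega)$ and $(\lambda\rho,\varphi)$. Every continuous $P$-structure has this form for a unique mixed structure, since by (E2) the red label of $z$ has as its source the lower label of $\rho(z)$.

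A mixed structure also gives a continuous $Q$-structure, with labellings
$$y\mapsto(\omega(y),\kappa_y),\qquad z\mapsto(\omega(\rho(z)),\kappa_{\rho(z)},\varphi(z)),$$
where $\kappa_y(\varphi(z))=\lambda(z)$ for $z\in\rho^{-1}(y)$. Conversely, a continuous $Q$-structure provides $\omega$, $\kappa$ and $\varphi$. On $\dom\rho$ we must put $\lambda(z)=\kappa_{\rho(z)}(\varphi(z))$. Outside $\dom\rho$ the vertex $b\omega(z)$ receives no red edge, and $\lambda(z)$ must be the unique element in the column $b\omega(z)$. Conditions (E1) and (E2) show that this is a mixed structure.

We have obtained a bijection between continuous $P$-structures and continuous $Q$-structures on each system, and it commutes with pulling back along continuous cartesian maps. Proposition \ref{prop-universal} gives maps $X_P\to X_Q$ and $X_Q\to X_P$. Their composites preserve labels, so they are the identity maps.
\end{proof}

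\subsection{Markov partitions}

Fix a compact system $(X,\sigma)$. Call a continuous $E$-structure on $X$ \emph{universal} if $\psi\colon X\to X_E$ is bijective, hence a conjugacy. Every label then occurs, so we may identify $V$, $W$ and $R$ with the families $\cV$, $\cW$ and $\cR$ of fibres of $b\omega$, $\omega$ and $\varphi$. We call $\cV$ the \emph{upper} and $\cW$ the \emph{lower} partition. Let $\widehat\cR$ be the partition formed by $\cR$ and the members of $\cV$ outside $\dom\sigma$. The proof of Proposition \ref{prop-elementary} turns universal structures into universal structures.

For a partition $\cP$, let $\cP^\sigma$ be the partition generated by the clopen sets $\sigma(Z\cap\dom\sigma)$, $Z\in\cP$. Two points lie in the same member of $\cP^\sigma$ when their sets of preimages meet the same members of $\cP$. Let $\sigma^{-1}\cP$ consist of the non-empty sets among $X\setminus\dom\sigma$ and the $\sigma^{-1}(Z)$, $Z\in\cP$. Both operations are monotone for $\precsim$. We call $\cP$ \emph{adapted} if $\dom\sigma$ is a union of members of $\cP$ on each of which $\sigma$ is injective.

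\begin{lemma}\label{lemma-splitting}
Suppose that $X$ has a universal $E$-structure, and let $\cQ$ be a partition. In each of the following cases $X$ has a universal $E'$-structure with $P_{E'}\approx P_E$ and upper partition $\cQ$.
\begin{enumerate}[(i),leftmargin=0.8cm]
\item $\cV\precsim\cQ\precsim\widehat\cR$. The new lower partition is $\cW\vee\cQ$.
\item $\cV$ is adapted and $\cV\precsim\cQ\precsim\cW$. The new lower partition is $\cW\vee\cQ^\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Proposition \ref{prop-elementary}. In both cases take $\Lambda=\cQ$, and let $\lambda(x)$ be the member of $\cQ$ containing $x$. The map $S$ will have the same $W$, $R$ and $s$ as $E$.

(i) Index the rows of $L$ by $\cQ$ and the columns by $\cV$. Let $\ell^+=\ell$, and let $\ell^-$ be the member of $\cV$ containing $\ell$. For $S$, keep the map $b$ of $E$, and let $r\colon\cR\to\cQ$ be given by inclusion. Then $S\circ L=P_E$. A variable missing from $L\circ S$ is indexed by a member of $\cQ$ outside $\dom\sigma$. Such a set belongs to $\cV$, so (N) holds. The triple $(\lambda,\omega,\varphi)$ is the mixed structure corresponding to the given structure. The associated $(L\circ S)$-structure has upper label $\lambda$ and lower label $(\lambda,\omega)$, as required.

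(ii) Index the rows by $\cV$ and the columns by $\cQ$. Let $\ell^-=\ell$, and let $\ell^+$ be the member of $\cV$ containing $\ell$. Every column has sum $1$, so (N) holds. For $S$, keep the map $r$ of $E$, and let $b\colon\cW\to\cQ$ be given by inclusion. Then $L\circ S=P_E$, and again $(\lambda,\omega,\varphi)$ is the corresponding mixed structure. The associated $(S\circ L)$-structure has upper label $\lambda$ and lower label $(\omega(x),\kappa_x)$. The values of $\kappa_x$ are the members of $\cQ$ that meet $\sigma^{-1}(x)$. This set of values and $\omega(x)$ determine $\kappa_x$: since $\sigma$ is injective on $r(f)$, exactly one of the values lies in $r(f)$, and it is $\kappa_x(f)$. Hence the lower partition is $\cW\vee\cQ^\sigma$.
\end{proof}

An adapted partition $\cP$ defines a shift graph $E(\cP)$. Its upper vertices are the members of $\cP$, its lower vertices are the members of $\cP\vee\cP^\sigma$, and $b$ is given by inclusion. There is one red edge from $Z'$ to $Z$ whenever $Z\subseteq\dom\sigma$ and $Z'\subseteq\sigma(Z)$. The system $X$ has a continuous $E(\cP)$-structure, with label $Z'$ on $Z'$ and with the red edge from $Z'$ to $Z$ as label on $Z\cap\sigma^{-1}(Z')$. Let $\psi_\cP\colon X\to X_{E(\cP)}$ be the resulting map. We call $\cP$ \emph{Markov} if $\psi_\cP$ is bijective.

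Any universal structure with adapted upper partition $\cP$ and lower partition $\cP\vee\cP^\sigma$ is this one, because each $A\in\cR$ equals $r(A)\cap\sigma^{-1}(s(A))$.

\begin{lemma}\label{lemma-step}
Let $\cP$ be Markov. If $\cP\precsim\cQ\precsim\cP\vee\cP^\sigma$ or $\cP\precsim\cQ\precsim\cP\vee\sigma^{-1}\cP$, then $\cQ$ is Markov and $P_{E(\cQ)}\approx P_{E(\cP)}$.
\end{lemma}
\begin{proof}
The partition $\cQ$ is adapted. In the first case, Lemma \ref{lemma-splitting}(ii) gives a universal structure with upper partition $\cQ$ and lower partition $\cP\vee\cP^\sigma\vee\cQ^\sigma=\cQ\vee\cQ^\sigma$.

In the second case $\cQ\precsim\widehat\cR$, and Lemma \ref{lemma-splitting}(i) gives the lower partition $\cP^\sigma\vee\cQ$. The label $\omega(x)$ determines the members of $\cR$ that meet $\sigma^{-1}(x)$, hence also the members of $\cQ$ that do so. Thus $\cP^\sigma\precsim\cQ^\sigma\precsim\cP\vee\cP^\sigma$, and the lower partition is again $\cQ\vee\cQ^\sigma$.
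\end{proof}

For a partition $\cP$ define $\cP^{(0)}=\cP$ and
$$\cP^{(n+1)}=\begin{cases}\cP^{(n)}\vee(\cP^{(n)})^\sigma&\text{if $n$ is even},\\ \cP^{(n)}\vee\sigma^{-1}\cP^{(n)}&\text{if $n$ is odd}.\end{cases}$$

\begin{lemma}\label{lemma-generating}
If $\cP$ is adapted and $\psi_\cP$ is injective, then every partition is refined by some $\cP^{(n)}$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of pairs $(x,x')$ that lie in a common member of $\cP^{(n)}$ for every $n$. If $(x,x')\in Y$, then either both points lie outside $\dom\sigma$, or $(\sigma(x),\sigma(x'))\in Y$. Suppose that $\sigma(z)=x$. For every $n$, some preimage of $x'$ lies in the same member of $\cP^{(n)}$ as $z$. Since $\cP$ is adapted, this preimage $z'$ is unique and does not depend on $n$, so $(z,z')\in Y$.

Thus both projections from $(Y,\sigma\times\sigma)$ to $X$ are cartesian, and they induce the same $E(\cP)$-structure on $Y$. Uniqueness in Proposition \ref{prop-universal} gives $\psi_\cP(x)=\psi_\cP(x')$, so $x=x'$. The increasing partitions $\cP^{(n)}$ therefore separate points, and the assertion follows by compactness.
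\end{proof}

\begin{theorem}\label{thm-williams}
Let $P$ and $Q$ be shift polynomials. Then $X_P$ and $X_Q$ are conjugate if and only if $P\approx Q$.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{prop-elementary}. For the other, suppose that one system $X$ carries a universal $P$-structure and a universal $Q$-structure. Apply Lemma \ref{lemma-splitting}(i) to the first structure with the partition $\widehat\cR$. The upper partition becomes adapted. Let $\cP$ be the new lower partition, and apply Lemma \ref{lemma-splitting}(ii) with $\cP$. This shows that $\cP$ is Markov and that $P\approx P_{E(\cP)}$. In the same way we find a Markov partition $\cQ$ with $Q\approx P_{E(\cQ)}$.

By Lemma \ref{lemma-step}, all the $\cP^{(n)}$ are Markov with polynomial equivalent to $P$, and all the $\cQ^{(n)}$ are Markov with polynomial equivalent to $Q$. By Lemma \ref{lemma-generating} we may replace $\cQ$ by some $\cQ^{(m)}$ and assume that $\cP\precsim\cQ$. Put $\cS_n=\cQ\vee\cP^{(n)}$. Then $\cS_0=\cQ$, and monotonicity gives
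$$\cS_n\precsim\cS_{n+1}\precsim\cS_n\vee\cS_n^\sigma\quad(n\text{ even}),\qquad \cS_n\precsim\cS_{n+1}\precsim\cS_n\vee\sigma^{-1}\cS_n\quad(n\text{ odd}).$$
By Lemma \ref{lemma-step} and induction, every $\cS_n$ is Markov with polynomial equivalent to $Q$. For large $n$ we have $\cS_n=\cP^{(n)}$ by Lemma \ref{lemma-generating}. Hence $P\approx Q$.
\end{proof}

\begin{remark}
All the polynomials in a chain of elementary equivalences define conjugate systems. A chain starting at a generalized finite shift graph of \cite{AC} therefore stays in that class, and (N) plays no role. By Remark \ref{rem-special}, the $l$-diagrams that \cite{AC} attaches to two such graphs are equivalent exactly when the polynomials are strong shift equivalent. If the system is a homeomorphism, then all the polynomials in the chain are linear, and so are the factors $S$. We recover Williams' theorem \cite{Wi}.
\end{remark}

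\subsection{An intrinsic characterization}

Let $(X,\sigma)$ be a compact system and $\cP$ a partition. A \emph{$\cP$-pseudo-orbit tree} is a family $(x_t)$ of points of $X$, indexed by a tree $(T,\tau)$, with two properties. First, $x_t\in\dom\sigma$ if and only if $t\in\dom\tau$. Second, for each $t$ there is a bijection $\beta\colon\tau^{-1}(t)\to\sigma^{-1}(x_t)$ such that $x_u$ and $\beta(u)$ lie in the same member of $\cP$ for every $u$. An \emph{orbit tree} is a cartesian map $t\mapsto y_t$ from a tree to $X$. Two families indexed by $T$ are \emph{$\cP$-close} if, at every $t$, they lie in the same member of $\cP$.

\begin{definition}
The system is \emph{tree-expansive} if there is a partition $\cP$ such that $\cP$-close orbit trees are equal. It has \emph{tree shadowing} if for every partition $\cP$ there is a partition $\cQ$ such that every $\cQ$-pseudo-orbit tree is $\cP$-close to an orbit tree.
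\end{definition}

For homeomorphisms these are the usual notions of expansivity and shadowing.

\begin{theorem}\label{thm-range}
A compact system is conjugate to a generalized finite shift if and only if it is tree-expansive and has tree shadowing.
\end{theorem}
\begin{proof}
Let $\cP$ be adapted. A $\cP$-pseudo-orbit tree gives an $E(\cP)$-tree with labels $\omega(x_t)$ and $\varphi(\beta(u))$. Every $E(\cP)$-tree arises in this way, by choosing $x_t$ in the set $\omega(t)$. Moreover, an $E(\cP)$-structure on a tree is determined by its upper labelling $b\omega$. By Lemma \ref{lemma-trees}, the points of $\psi_\cP^{-1}([T,t])$ are thus the values at $t$ of the orbit trees that are $\cP$-close to the given pseudo-orbit tree. So $\psi_\cP$ is injective exactly when $\cP$-close orbit trees are equal. It is surjective exactly when every $\cP$-pseudo-orbit tree is $\cP$-close to an orbit tree.

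A generalized finite shift has Markov partitions that refine any given partition, by the proof of Theorem \ref{thm-williams}. It therefore has both properties.

Conversely, assume both properties. Choose an adapted $\cP$ with $\psi_\cP$ injective, and a partition $\cQ$ given by tree shadowing for $\cP$. By Lemma \ref{lemma-generating}, $\cQ\precsim\cP^{(n)}$ for some $n$. The map $\psi_{\cP^{(n)}}$ is injective, and we show that it is onto. A $\cP^{(n)}$-pseudo-orbit tree $(x_t)$ is $\cP$-close to an orbit tree $(y_t)$. We prove by induction that the two are $\cP^{(k)}$-close for all $k\le n$. Assume this for some $k<n$.

Let $k$ be even. The members of $\cP^{(k)}$ that meet $\sigma^{-1}(x_t)$ are those containing some $x_u$ with $\tau(u)=t$. They are also those containing some $y_u$ with $\tau(u)=t$, that is, those that meet $\sigma^{-1}(y_t)$. So $x_t$ and $y_t$ lie in the same member of $\cP^{(k+1)}$.

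Let $k$ be odd. If $t\notin\dom\tau$, then $x_t$ and $y_t$ both lie outside $\dom\sigma$. Otherwise $x_t$ and $\beta(t)$ lie in the same member of $\cP^{(k+1)}$. Hence $\sigma(x_t)$ and $\sigma(\beta(t))=x_{\tau(t)}$ lie in the same member of $\cP^{(k)}$, which also contains $y_{\tau(t)}=\sigma(y_t)$. Again $x_t$ and $y_t$ lie in the same member of $\cP^{(k+1)}$.

Thus $\cP^{(n)}$ is Markov.
\end{proof}

\begin{example}
Ordinary shadowing does not suffice. The product of the one-sided and the two-sided full $2$-shift is tree-expansive and has ordinary shadowing. In any orbit tree, all vertices with the same image under $\tau^n$ have the same second component. Take an orbit tree and distinct vertices $u,u'$ with $\tau(u)=\tau(u')$. Change the symbol at position $-n$ of the second component at $u$, and make the corresponding change at all iterated preimages of $u$. For large $n$ this gives an arbitrarily fine pseudo-orbit tree. The second components on $\tau^{-n}(u)$ and on $\tau^{-n}(u')$ now differ at position $0$, so no orbit tree is close to it. The product is therefore not a generalized finite shift.
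\end{example}

\subsection{Algebraic invariants}

Let $P$ be a shift polynomial indexed by $V$. For a submonoid $M\subseteq\N^V$, let $P_\#(M)$ be the monoid generated by the coefficient vectors of all the polynomials $P(t_1m_1+\dots+t_km_k)$, where $m_i\in M$ and the $t_i$ are indeterminates. Put
$$M_0(P)=\N^V,\qquad M_{n+1}(P)=P_\#(M_n(P)).$$
These monoids decrease. Their rational spans are therefore eventually equal to a subspace $I_P$, and $P(I_P)\subseteq I_P$. Define $N_0(P)=0$ and
$$N_{k+1}(P)=\{h\in I_P\mid P(x+h)-P(x)\in N_k(P)\text{ for all }x\in I_P\}.$$
By induction these are increasing additive subgroups. They are subspaces, because a polynomial in one variable that vanishes on $\Z$ is zero. Let $N(P)$ be their eventual value. Then $P$ induces a polynomial self-map $\ol P$ of $H_P=I_P/N(P)$. For large $n$, let $\ol M_n(P)$ be the image of $M_n(P)$ in $H_P$. When $P$ is linear, $\ol P$ is its non-nilpotent part.

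\begin{theorem}\label{thm-core}
If $X_P$ and $X_Q$ are conjugate, then there are a linear isomorphism $\Theta\colon H_Q\to H_P$ and an integer $k\ge0$ such that $\Theta\ol Q=\ol P\Theta$ and, for all large $n$,
$$\Theta\ol M_{n+k}(Q)\subseteq\ol M_n(P),\qquad \ol M_{n+k}(P)\subseteq\Theta\ol M_n(Q).$$
\end{theorem}
\begin{proof}
The conclusion is an equivalence relation. By Theorem \ref{thm-williams} we may therefore assume that $P=L\circ S$ and $Q=S\circ L$. Then $L\circ Q=P\circ L$, so $LQ_\#(M)=P_\#(LM)$ for every $M$. Applying $P_\#$ repeatedly to $M_1(P)\subseteq LM_0(Q)\subseteq M_0(P)$ gives
$$M_{n+1}(P)\subseteq LM_n(Q)\subseteq M_n(P).$$
In particular $L$ restricts to a surjection $L\colon I_Q\to I_P$. For this restriction we claim that
$$N_k(Q)\subseteq L^{-1}(N_k(P))\subseteq N_{k+1}(Q).$$
For $k=0$ this holds because $Q=S\circ L$. The inductive step follows from the surjectivity of $L$ and the identity
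$$L\big(Q(y+h)-Q(y)\big)=P(Ly+Lh)-P(Ly).$$
Hence $L^{-1}(N(P))=N(Q)$, and $L$ induces the required isomorphism.
\end{proof}

We give two classes in which this invariant is complete. The first consists of the graphs with one upper vertex.

\begin{theorem}\label{thm-one}
Let $P,Q\in\N[x]$ be non-constant. Then $X_P$ and $X_Q$ are conjugate if and only if $Q(x)=\frac dc\,P(\frac cd\,x)$ for coprime positive integers $c,d$ such that every prime factor of $c$ divides all coefficients of $P$ and every prime factor of $d$ divides all coefficients of $Q$.
\end{theorem}
\begin{proof}
Write $P=\sum_ia_ix^i$. If $m\in M_n(P)$, then $a_im^i\in M_{n+1}(P)$. So $M_n(P)\ne0$ for all $n$. A non-constant polynomial has no non-zero period, and therefore $H_P=\Q$ and $\ol P=P$. The same holds for $Q$.

Suppose that the systems are conjugate. The map $\Theta$ of Theorem \ref{thm-core} is multiplication by a rational number. The inclusions show that this number is positive, say $c/d$ in lowest terms, and that $M_n(P)\subseteq c\N$ for large $n$. The equation $\Theta Q=P\Theta$ is the stated relation. If a prime $p$ does not divide some $a_i$, then by induction every $M_n(P)$ contains an integer prime to $p$, so $p$ does not divide $c$. The condition on $d$ follows by symmetry.

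For the converse we use induction on $cd$, the case $cd=1$ being trivial. By symmetry we may assume that a prime $p$ divides $c$. Then $S=P/p$ has coefficients in $\N$, and $P$ is elementary equivalent to $P'(x)=S(px)$. The pair $(P',Q)$ satisfies the stated relation with $(c/p,d)$ in place of $(c,d)$. The coefficients of $P'$ are $a'_i=a_ip^{i-1}$, so every prime factor of $c/p$ other than $p$ divides all of them. If $p$ divides $c/p$, then $p$ divides $a'_i$ for $i\ge1$, and it divides $a'_0$ because $d\,a'_0=(c/p)\,Q(0)$. By induction $X_{P'}$ and $X_Q$ are conjugate, and Proposition \ref{prop-elementary} completes the proof.
\end{proof}

For instance, $X_{ax^2}$ and $X_{a'x^2}$ are conjugate exactly when $a$ and $a'$ have the same prime divisors. In contrast, the two-sided full shifts $X_{ax}$ are pairwise non-conjugate. In the second class, the graph itself is a conjugacy invariant.

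\begin{theorem}\label{thm-rigid}
Call a shift polynomial $P$ \emph{reduced} if its partial derivatives $\partial P/\partial x_v$ are linearly independent over $\Q$ and each coordinate contains a monomial, with coefficient $1$, that occurs in no other coordinate. Two reduced shift polynomials define conjugate systems if and only if their graphs are isomorphic.
\end{theorem}
\begin{proof}
The condition on monomials gives $M_1(P)=\N^V$, so $M_n(P)=\N^V$ for all $n$. If $h\in N_1(P)$, then the derivative of $P$ in the direction $h$ vanishes, so $h=0$. Hence $H_P=\Q^V$ and $\ol P=P$. For two reduced polynomials with conjugate systems, the map $\Theta$ of Theorem \ref{thm-core} carries $\N^{V'}$ onto $\N^V$. It is therefore given by a bijection $V'\to V$, and the polynomials differ by renaming the variables. The converse is clear.
\end{proof}

\end{document}
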